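# Locally strict trihomomorphisms as pseudo algebras: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal P$ be a small and $\mathcal L$ a cocomplete Gray-category, and let $T$ be the Gray-monad on $[\mathrm{ob}\mathcal P,\mathcal L]$ induced by left Kan extension. Buhné proved that the Gray-category $\mathrm{Ps}\text{-}T\text{-}\mathrm{Alg}$ of pseudo algebras is isomorphic to the Gray-category $\mathrm{Tricat}_{\mathrm{ls}}(\mathcal P,\mathcal L)$ of locally strict trihomomorphisms. We give a short proof in which the isomorphism is whiskering with the colimit cocone of the Kan extension. Three identities for this cocone, together with associativity of composition in $\mathcal L$, translate one definition into the other. Neither an explicit formula for $T$ nor the calculus of tensor products is needed.

## 1 Introduction

In two-dimensional monad theory, pseudofunctors out of a small 2-category are the pseudo algebras for a 2-monad whose strict algebras are the 2-functors; see [1, 9]. The three-dimensional analogue concerns a small Gray-category $\mathcal P$, a cocomplete Gray-category $\mathcal L$, and the monad $T$ of left Kan extension along $H\colon\mathrm{ob}\mathcal P\to\mathcal P$. Extending a local statement of Power [12, Ex. 3.5], Buhné [3, Th. 7] established an isomorphism of Gray-categories
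$$\mathrm{Ps}\text{-}T\text{-}\mathrm{Alg}\cong\mathrm{Tricat}_{\mathrm{ls}}(\mathcal P,\mathcal L).$$
The result also appears in his thesis [4, Ch. 1], and Miranda [11] has applied it to tricategorical limits. We know of no other proof.

Buhné writes $T$ as a coend of tensor products and transposes cells across the tensor adjunction. To follow composites through the transposition, he computes the monad structure, constructs associators and unitors for tensor products, and proves two Transformation Lemmata. The transposed data form an intermediate Gray-category, which is then compared with $\mathrm{Tricat}_{\mathrm{ls}}(\mathcal P,\mathcal L)$.

We use the colimit cocone instead. It assigns to a 1-cell $p\colon P\to Q$ of $\mathcal P$ a 1-cell $\kappa(p)\colon XP\to(TX)Q$ of $\mathcal L$, and it satisfies
$$(T\varphi)\,\kappa(p)=\kappa(p)\,\varphi,\qquad \mu\,\kappa(q)\,\kappa(p)=\kappa(qp),\qquad \eta=\kappa(1).$$
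We send a cell $\varphi$ with domain $T^nX$ to $\varphi\,\kappa(p_n)\cdots\kappa(p_1)$. Compatibility with composition is then the single line
$$\psi\,(T^l\varphi)\,\kappa(\mathbf q)\,\kappa(\mathbf p)=\psi\,\kappa(\mathbf q)\,\varphi\,\kappa(\mathbf p).$$
This line takes the place of both Transformation Lemmata. Because it is an equality of 2-functors on a Gray product, it also accounts for all interchange cells.

Two further ingredients have counterparts in [3], and we prove both here. The passage from Gray products to cartesian products [3, Prop. 1, Th. 2] is replaced by a general lemma on local equivalences, which involves no generators or relations. The redundancy of two pseudo algebra axioms is Buhné's observation [3, Prop. 3]. As he does, we prove it by Kelly's argument for monoidal categories [7], which Marmolejo [10] had adapted to pseudomonads. For this step only the short presentation is ours.

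Section 2 fixes notation and proves the lemma on local equivalences. Section 3 sets the two definitions side by side and disposes of the redundant axioms. Section 4 treats the cocone. Section 5 proves the main theorem and then derives Buhné's coherence result [3, Th. 8]. As in [3], that last deduction uses Gurski's coherence theorem; the main theorem does not.

## 2 Preliminaries

Our references are [8] for enriched categories and [6] for three-dimensional category theory.

### 2.1 Conventions

Horizontal and vertical composition in a 2-category are written $\ast$ and $\diamond$. In a Gray-category these symbols refer to the hom 2-categories, and juxtaposition, which binds most tightly, denotes the composition law. For 2-cells $\alpha\colon f\to f'$ and $\beta\colon g\to g'$ with $fg$ defined, the interchange cell is the invertible 3-cell
$$\Sigma_{\alpha,\beta}\colon\ \alpha g'\ast f\beta\Rightarrow f'\beta\ast\alpha g .$$

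We omit identity 3-cells from $\ast$-composites. Thus $\Gamma_n\diamond\cdots\diamond\Gamma_1$ starts from a $\ast$-word of 2-cells, and each $\Gamma_j$ in turn rewrites the subword that is its source. By the middle four law, cells acting on disjoint subwords commute. The cell $\Sigma_{\alpha,\beta}$ is natural in $\alpha$ and $\beta$, is an identity if either of them is, and satisfies
$$\Sigma_{\alpha'\ast\alpha,\beta}=\Sigma_{\alpha',\beta}\diamond\Sigma_{\alpha,\beta},\qquad h\,\Sigma_{\alpha,\beta}=\Sigma_{h\alpha,\beta}. \tag{1}$$

For 2-categories $W$ and $Z$, we write $\mathrm{Bicat}(W,Z)$ for the 2-category of pseudofunctors, pseudonatural transformations and modifications. Its full sub-2-category on the 2-functors is $[W,Z]$.

### 2.2 Gray products and variables

The Gray product $\otimes$ makes the category of small 2-categories symmetric monoidal closed, with internal hom $[W,Z]$ [6, Th. 3.16]. We use the usual notation with variables for such categories, cf. [5]. A 2-functor $W_1\otimes\cdots\otimes W_n\to Z$ is written as an expression $e(w_1,\dots,w_n)$ in which each variable occurs exactly once, and composition is substitution. By coherence for symmetric monoidal categories, the names of the variables determine the associators and symmetries to be inserted.

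*An equation in variables always means an equality of 2-functors on the Gray product.* Such equations are stable under substitution. For instance, a Gray-category satisfies $(uv)w=u(vw)$, and a Gray-functor satisfies $S(uv)=S(u)S(v)$. The hom object $[\mathcal P,\mathcal L](S,S')$ is the universal 2-category of families $\theta$ satisfying
$$\theta_Q\,S(p)=S'(p)\,\theta_P \tag{2}$$
in the variables $\theta$ and $p\in\mathcal P(P,Q)$ [8, §2.2].

An equation in variables may be evaluated on cells, including the interchange cells of the Gray product. The transpose $W\to[V,Z]$ of $e(w,v)$ sends a 1-cell $\alpha$ to the pseudonatural transformation with components $e(\alpha,v)$ and with naturality cell $e(\Sigma_{\alpha,u})$ at a 1-cell $u$ of $V$. It sends a 2-cell $\Gamma$ to the modification with components $e(\Gamma,v)$. The symmetry of $\otimes$ sends $\Sigma_{\alpha,u}$ to $\Sigma_{u,\alpha}^{-1}$.

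### 2.3 Cubical functors

The universal cubical functor $C\colon V\times W\to V\otimes W$ [6, Th. 3.7] is the identity on objects, has $C(u,v)=(1,v)\ast(u,1)$, and takes its constraints from the interchange cells. It is natural in $V$ and $W$. It is also a section of the projection $V\otimes W\to V\times W$, which is locally fully faithful [6, Ch. 3], [2]. Hence $C$ is an equivalence on each hom-category.

Iteration gives a pseudofunctor
$$C\colon W_1\times\cdots\times W_n\to W_1\otimes\cdots\otimes W_n$$
with the same properties. It does not depend on the bracketing: this is clear on 1-cells, and 2-cells and constraints are determined by their projections.

A Gray-category with composition law $M$ is regarded as a tricategory with composition $\boxtimes=MC$.

**Lemma 1.** *Let $V,W,Z$ be 2-categories. Let $C\colon V\to W$ be a pseudofunctor that is the identity on objects and an equivalence on each hom-category. Then the 2-functor $C^*\colon\mathrm{Bicat}(W,Z)\to\mathrm{Bicat}(V,Z)$ is an isomorphism on each hom-category.*

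*Proof.* Fix pseudofunctors $S,S'\colon W\to Z$ and 1-cells $\sigma_w\colon Sw\to S'w$. A pseudonatural transformation with these components is a family of natural isomorphisms
$$\sigma_{w'}\ast S(-)\cong S'(-)\ast\sigma_w$$
of functors on $W(w,w')$, subject to a composition axiom and a unit axiom. Since $C$ is locally an equivalence, restriction is a bijection from such families to the corresponding families for $SC$ and $S'C$.

By naturality at the constraint $Cu\ast Cv\cong C(u\ast v)$, the composition axiom for the restricted family at $(u,v)$ is equivalent to that for $\sigma$ at $(Cu,Cv)$. Both sides of the latter axiom are natural in the two 1-cells, and every 1-cell of $W$ is isomorphic to some $Cu$. So the two composition axioms are equivalent. The unit axioms are equivalent by naturality at $1\cong C1$.

Finally, both sides of the modification axiom are natural in its 1-cell. It therefore holds at all 1-cells of $W$ exactly when it holds at those of the form $Cu$. ∎

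## 3 The Gray-categories $\mathrm{Ps}\text{-}T\text{-}\mathrm{Alg}$ and $\mathrm{Tricat}_{\mathrm{ls}}(\mathcal P,\mathcal L)$

### 3.1 Definitions

Let $(T,\mu,\eta)$ be a Gray-monad on a Gray-category $\mathcal K$, and let $\mathcal P,\mathcal L$ be Gray-categories. Gurski constructs the Gray-categories $\mathrm{Ps}\text{-}T\text{-}\mathrm{Alg}$ [6, Ch. 13] and $\mathrm{Tricat}(\mathcal P,\mathcal L)$ [6, Ch. 4, Th. 9.1–9.4]. The full sub-Gray-category $\mathrm{Tricat}_{\mathrm{ls}}(\mathcal P,\mathcal L)$ consists of the trihomomorphisms whose hom functors are 2-functors. We recall both definitions, with cells oriented as in [3].

On the monad side, $T^j$ applies only to the symbol following it, and $\mu,\mu_T,\mu_{T^2}$ stand for $\mu_X,\mu_{TX},\mu_{T^2X}$. The same goes for $\eta$.

On the tricategorical side, the associativity and unit constraints of $\mathcal P$ and $\mathcal L$ are identities, as are their coherence modifications. Strict hom functors preserve these identities, and naturality cells at identity 1-cells are identities. All such regions disappear from the general pasting diagrams, leaving the formulas below.

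For families $A,B$ of objects of $\mathcal L$ indexed by $\mathrm{ob}\mathcal P$, put
$$\mathcal B_n(A,B)=\prod_{P_0,\dots,P_n}\mathrm{Bicat}\bigl(\mathcal P(P_{n-1},P_n)\times\cdots\times\mathcal P(P_0,P_1),\ \mathcal L(AP_0,BP_n)\bigr)$$
for $n\ge1$, and $\mathcal B_0(A,B)=\prod_P\mathcal L(AP,BP)$. We name a cell of $\mathcal B_n$ by its component at $n$ composable 1-cells of $\mathcal P$, and we omit object indices. Juxtaposition stands for composition with $\boxtimes_{\mathcal L}$. A composite or a $1$ in a subscript stands for precomposition with $\boxtimes_{\mathcal P}$ or with a unit of $\mathcal P$. For example, $\chi$ below is a pseudonatural transformation $\boxtimes(A\times A)\to A\boxtimes$, while $\chi_{r,q}A_p$ and $\chi_{rq,p}$ name the transformations $\boxtimes(\chi\times1_A)$ and $\chi(\boxtimes\times1)$.

**Definition 1 (data).** The cells of the two Gray-categories consist of the following data.

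| | $\mathrm{Ps}\text{-}T\text{-}\mathrm{Alg}$ | $\mathrm{Tricat}_{\mathrm{ls}}(\mathcal P,\mathcal L)$ |
|---|---|---|
| object | $X\in\mathcal K$ | objects $AP\in\mathcal L$ |
| | $x\colon TX\to X$ | 2-functors $\mathcal P(P,Q)\to\mathcal L(AP,AQ)$, $p\mapsto A_p$ |
| | $m\colon xTx\to x\mu$ | $\chi_{q,p}\colon A_qA_p\to A_{qp}$ |
| | $i\colon1\to x\eta$ | $\iota\colon1\to A_1$ |
| | $\pi\colon m\mu_T\ast mT^2x\Rightarrow mT\mu\ast xTm$ | $\omega_{r,q,p}\colon\chi_{rq,p}\ast\chi_{r,q}A_p\Rightarrow\chi_{r,qp}\ast A_r\chi_{q,p}$ |
| | $\lambda\colon m\eta_T\ast ix\Rightarrow1$ | $\gamma_p\colon\chi_{1,p}\ast\iota A_p\Rightarrow1$ |
| | $\rho\colon mT\eta\ast xTi\Rightarrow1$ | $\delta_p^{-1}\colon\chi_{p,1}\ast A_p\iota\Rightarrow1$ |
| 1-cell | $f\colon X\to Y$ | $f\colon AP\to BP$ |
| | $F\colon fx\to yTf$ | $F_p\colon fA_p\to B_pf$ |
| | $h\colon F\eta\ast fi\Rightarrow if$ | $M\colon F_1\ast f\iota\Rightarrow\iota f$ |
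| | $k\colon mT^2f\ast yTF\ast FTx\Rightarrow F\mu\ast fm$ | $\Pi_{q,p}\colon\chi_{q,p}f\ast B_qF_p\ast F_qA_p\Rightarrow F_{qp}\ast f\chi_{q,p}$ |
| 2-cell | $\alpha\colon f\to g$ | $\alpha\colon f\to g$ |
| | $a\colon yT\alpha\ast F\Rightarrow G\ast\alpha x$ | $a_p\colon B_p\alpha\ast F_p\Rightarrow G_p\ast\alpha A_p$ |
| 3-cell $(\alpha,a)\Rightarrow(\beta,b)$ | $\Gamma\colon\alpha\Rightarrow\beta$ | $\Gamma\colon\alpha\Rightarrow\beta$ |

Here $m,i,F$ are adjoint equivalences in hom 2-categories of $\mathcal K$, and $\chi,\iota,F$ are adjoint equivalences in the $\mathcal B_n$. All cells written with $\Rightarrow$, except $\Gamma$, are invertible. Those in the right column are 2-cells of the $\mathcal B_n$, that is, families of modifications.

**Definition 2 (axioms).** In each pair below, the first equation belongs to $\mathrm{Ps}\text{-}T\text{-}\mathrm{Alg}$ and the second to $\mathrm{Tricat}_{\mathrm{ls}}(\mathcal P,\mathcal L)$.

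A pseudo algebra must satisfy all of (A1)–(A4). A trihomomorphism is only required to satisfy (A1) and (A4).

$$\begin{aligned}
\text{(A1)}\quad&\pi T^2\mu\diamond\Sigma^{-1}_{m,T^2m}\diamond\pi\mu_{T^2}=xT\pi\diamond\pi T\mu_T\diamond\pi T^3x\\
&\omega_{s,r,qp}\diamond\Sigma^{-1}_{\chi_{s,r},\chi_{q,p}}\diamond\omega_{sr,q,p}=A_s\omega_{r,q,p}\diamond\omega_{s,rq,p}\diamond\omega_{s,r,q}A_p\\[6pt]
\text{(A2)}\quad&\rho\mu\diamond\Sigma_{m,T^2i}=xT\rho\diamond\pi T^2\eta\\
&\delta^{-1}_{qp}\diamond\Sigma_{\chi_{q,p},\iota}=A_q\delta^{-1}_p\diamond\omega_{q,p,1}\\[6pt]
\text{(A3)}\quad&\lambda\mu\diamond\Sigma^{-1}_{i,m}\diamond\pi\eta_{T^2}=\lambda Tx\\
&\gamma_{qp}\diamond\Sigma^{-1}_{\iota,\chi_{q,p}}\diamond\omega_{1,q,p}=\gamma_qA_p\\[6pt]
\text{(A4)}\quad&xT\lambda\diamond\pi T\eta_T=\rho Tx\\
&A_q\gamma_p\diamond\omega_{q,1,p}=\delta_q^{-1}A_p
\end{aligned}$$

The 1-cells satisfy

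$$\begin{aligned}
\text{(F1)}\quad&f\pi\diamond k\mu_T\diamond kT^2x\diamond\Sigma_{m,T^2F}=kT\mu\diamond\Sigma^{-1}_{F,Tm}\diamond yTk\diamond\pi T^3f\\
&f\omega_{r,q,p}\diamond\Pi_{rq,p}\diamond\Pi_{r,q}A_p\diamond\Sigma_{\chi_{r,q},F_p}=\Pi_{r,qp}\diamond\Sigma^{-1}_{F_r,\chi_{q,p}}\diamond B_r\Pi_{q,p}\diamond\omega_{r,q,p}f\\[6pt]
\text{(F2)}\quad&\lambda Tf\diamond\Sigma^{-1}_{i,F}\diamond hx=f\lambda\diamond k\eta_T\\
&\gamma_pf\diamond\Sigma^{-1}_{\iota,F_p}\diamond MA_p=f\gamma_p\diamond\Pi_{1,p}\\[6pt]
\text{(F3)}\quad&\rho Tf\diamond yTh=f\rho\diamond kT\eta\diamond\Sigma^{-1}_{F,Ti}\\
&\delta_p^{-1}f\diamond B_pM=f\delta_p^{-1}\diamond\Pi_{p,1}\diamond\Sigma^{-1}_{F_p,\iota}
\end{aligned}$$

The 2-cells satisfy (T1) and (T2), and the 3-cells satisfy (M1):

$$\begin{aligned}
\text{(T1)}\quad&h^g\diamond\Sigma_{\alpha,i}\diamond a\eta=\Sigma^{-1}_{i,\alpha}\diamond h^f\\
&M^g\diamond\Sigma_{\alpha,\iota}\diamond a_1=\Sigma^{-1}_{\iota,\alpha}\diamond M^f\\[6pt]
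\text{(T2)}\quad&k^g\diamond aTx\diamond yTa\diamond\Sigma^{-1}_{m,T^2\alpha}=\Sigma_{\alpha,m}\diamond a\mu\diamond k^f\\
&\Pi^g_{q,p}\diamond a_qA_p\diamond B_qa_p\diamond\Sigma^{-1}_{\chi_{q,p},\alpha}=\Sigma_{\alpha,\chi_{q,p}}\diamond a_{qp}\diamond\Pi^f_{q,p}\\[6pt]
\text{(M1)}\quad&b\diamond yT\Gamma=\Gamma x\diamond a\\
&b_p\diamond B_p\Gamma=\Gamma A_p\diamond a_p
\end{aligned}$$

The omitted identities are recovered from the source words of the equations:

| | first equation | second equation |
|---|---|---|
| A1 | $m\mu_T\mu_{T^2}\ast m\mu_TT^3x\ast mT^2xT^3x$ | $\chi_{srq,p}\ast\chi_{sr,q}A_p\ast\chi_{s,r}A_qA_p$ |
| A2 | $mT\eta\mu\ast mT^2xT^2\eta\ast xTxT^2i$ | $\chi_{qp,1}\ast\chi_{q,p}A_1\ast A_qA_p\iota$ |
| A3 | $m\ast m\eta_TTx\ast ixTx$ | $\chi_{q,p}\ast\chi_{1,q}A_p\ast\iota A_qA_p$ |
| A4 | $m\ast mT\eta Tx\ast xTiTx$ | $\chi_{q,p}\ast\chi_{q,1}A_p\ast A_q\iota A_p$ |
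| F1 | $m\mu_TT^3f\ast mT^2yT^3f\ast yTyT^2F\ast yTFT^2x\ast FTxT^2x$ | $\chi_{rq,p}f\ast\chi_{r,q}B_pf\ast B_rB_qF_p\ast B_rF_qA_p\ast F_rA_qA_p$ |
| F2 | $m\eta_TTf\ast y\eta F\ast F\eta x\ast fix$ | $\chi_{1,p}f\ast B_1F_p\ast F_1A_p\ast f\iota A_p$ |
| F3 | $mT\eta Tf\ast yTFT\eta\ast yTfTi\ast F$ | $\chi_{p,1}f\ast B_pF_1\ast B_pf\iota\ast F_p$ |
| T1 | $y\eta\alpha\ast F\eta\ast fi$ | $B_1\alpha\ast F_1\ast f\iota$ |
| T2 | $y\mu T^2\alpha\ast mT^2f\ast yTF\ast FTx$ | $B_{qp}\alpha\ast\chi_{q,p}f\ast B_qF_p\ast F_qA_p$ |
| M1 | $yT\alpha\ast F$ | $B_p\alpha\ast F_p$ |

**Definition 3 (composition).** On the underlying cells $f,\alpha,\Gamma$, all identities, composites, whiskerings and interchange cells are those of $\mathcal K$, respectively those of $\mathcal L$ taken componentwise. The remaining data are as follows.

| | $\mathrm{Ps}\text{-}T\text{-}\mathrm{Alg}$ | $\mathrm{Tricat}_{\mathrm{ls}}(\mathcal P,\mathcal L)$ |
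|---|---|---|
| identity 1-cell | $1_x,\ 1_i,\ 1_m$ | $1_{A_p},\ 1_\iota,\ 1_{\chi_{q,p}}$ |
| identity 2-cell | $1_F$ | $1_{F_p}$ |
| $(\beta,b)\ast(\alpha,a)$ | $b\diamond a$ | $b_p\diamond a_p$ |
| $gf$ | $GTf\ast gF$ | $G_pf\ast gF_p$ |
| | $h^gf\diamond gh^f$ | $M^gf\diamond gM^f$ |
| | $gk^f\diamond k^gT^2f\diamond\Sigma^{-1}_{G,TF}$ | $g\Pi^f_{q,p}\diamond\Pi^g_{q,p}f\diamond\Sigma^{-1}_{G_q,F_p}$ |
| $(\beta,b)f$ | $\Sigma_{\beta,F}\diamond bTf$ | $\Sigma_{\beta,F_p}\diamond b_pf$ |
| $g(\alpha,a)$ | $ga\diamond\Sigma^{-1}_{G,T\alpha}$ | $ga_p\diamond\Sigma^{-1}_{G_p,\alpha}$ |

In the first row for $gf$, whiskering and composition are those of adjoint equivalences.

### 3.2 Two identities

**Proposition 1.** *Every locally strict trihomomorphism satisfies the second equations of* (A2) *and* (A3).

*Proof.* Let $\Theta$ be the left side of (A3). For a further 1-cell $r$ composable with $q$, put
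$$e=\chi_{r,1}\ast A_r\iota,\qquad \Phi=\omega_{r,q,p}\diamond\omega_{r,1,q}A_p .$$
Starting from the word $\chi_{rq,p}\ast\chi_{r,q}A_p\ast eA_qA_p$, we compute
$$\begin{aligned}
A_r\Theta\diamond\Phi
&=A_r\gamma_{qp}\diamond\Sigma^{-1}_{A_r\iota,\chi_{q,p}}\diamond\omega_{r,1,qp}\diamond\Sigma^{-1}_{\chi_{r,1},\chi_{q,p}}\diamond\omega_{r,q,p}&&\text{(A1) at }(r,1,q,p)\\
&=A_r\gamma_{qp}\diamond\omega_{r,1,qp}\diamond\Sigma^{-1}_{e,\chi_{q,p}}\diamond\omega_{r,q,p}&&\text{middle four, (1)}\\
&=\delta_r^{-1}A_{qp}\diamond\Sigma^{-1}_{e,\chi_{q,p}}\diamond\omega_{r,q,p}&&\text{(A4) at }(r,qp)\\
&=\delta_r^{-1}A_qA_p\diamond\omega_{r,q,p}&&\text{naturality of }\Sigma,\ \Sigma_{1,\chi}=1\\
&=\omega_{r,q,p}\diamond A_r\gamma_qA_p\diamond\omega_{r,1,q}A_p&&\text{middle four, (A4) at }(r,q)\\
&=A_r\gamma_qA_p\diamond\Phi&&\text{middle four.}
\end{aligned}$$
Cancel the invertible cell $\Phi$, and then the equivalence $\chi_{r,qp}$ with which both sides are whiskered. This gives $A_r\Theta=A_r(\gamma_qA_p)$. Now take $r=1$. Since $\iota\colon1\to A_1$ is an equivalence, whiskering with $A_1$ is equivalent to the identity 2-functor, and so is faithful on 3-cells. Hence $\Theta=\gamma_qA_p$, which is (A3).

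For (A2), reverse the 1-cells of $\mathcal P$ and $\mathcal L$. This replaces $\Sigma_{\alpha,\beta}$ by $\Sigma^{-1}_{\beta,\alpha}$. Replace also $\omega_{r,q,p}$ by $\omega^{-1}_{p,q,r}$, and exchange $\gamma$ with $\delta^{-1}$. Then (A1) and (A4) become equivalent forms of themselves, while (A3) becomes (A2). ∎

## 4 The monad of the Kan adjunction

From now on $\mathcal P$ is small and $\mathcal L$ is cocomplete. Let $H\colon\mathrm{ob}\mathcal P\to\mathcal P$ be the inclusion of the discrete Gray-category of objects. Put $\mathcal K=[\mathrm{ob}\mathcal P,\mathcal L]$, so that $\mathcal K(X,Y)=\prod_P\mathcal L(XP,YP)$ with componentwise composition.

Restriction $U=[H,1]\colon[\mathcal P,\mathcal L]\to\mathcal K$ has the left adjoint $E=\mathrm{Lan}_H$ [8, Th. 4.50], with unit $\eta$ and counit $\varepsilon$. The monad is $T=UE$, with $\mu=U\varepsilon E$.

### 4.1 The cocone

Define 2-functors
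$$\kappa=\kappa_X\colon\mathcal P(P,Q)\to\mathcal L(XP,(TX)Q),\qquad\kappa(p)=(EX)(p)\,\eta_{X,P}.$$
By the definition of left Kan extension [8, §4.1], they exhibit $(TX)Q$ as the colimit of $X$ indexed by $\mathcal P(H-,Q)$. As $\mathrm{ob}\mathcal P$ is discrete, this says that for every $Z\in\mathcal L$ the 2-functor
$$\mathcal L((TX)Q,Z)\to\prod_P[\mathcal P(P,Q),\mathcal L(XP,Z)],\qquad u\mapsto\bigl(p\mapsto u\,\kappa(p)\bigr), \tag{3}$$
is an isomorphism.

**Lemma 2.** *In the variables $\varphi\in\mathcal K(X,Y)$, $p\in\mathcal P(P,Q)$ and $q\in\mathcal P(Q,Q')$, we have*
$$(T\varphi)\,\kappa_X(p)=\kappa_Y(p)\,\varphi,\qquad\mu_X\,\kappa_{TX}(q)\,\kappa_X(p)=\kappa_X(qp),\qquad\eta_X=\kappa_X(1).$$

*Proof.* Equation (2) for $\theta=E\varphi$ and Gray-naturality of $\eta$ give
$$(T\varphi)\,(EX)(p)\,\eta_X=(EY)(p)\,(T\varphi)\,\eta_X=(EY)(p)\,\eta_Y\,\varphi .$$
Equation (2) for $\theta=\varepsilon_{EX}$ and the monad axiom $\mu_X\eta_{TX}=1$ give
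$$\mu_X\,(ETX)(q)\,\eta_{TX}\,\kappa_X(p)=(EX)(q)\,\kappa_X(p)=(EX)(qp)\,\eta_X .$$
The last identity holds because $EX$ preserves units. ∎

### 4.2 Whiskering with the cocone

For a string $\mathbf p=(p_n,\dots,p_1)$ of variables $p_j\in\mathcal P(P_{j-1},P_j)$, and for $\varphi\in\mathcal K(T^nX,Y)$, put
$$\kappa(\mathbf p)=\kappa_{T^{n-1}X}(p_n)\cdots\kappa_X(p_1),\qquad\hat\varphi(\mathbf p)=\varphi\,\kappa(\mathbf p).$$

**Proposition 2.**

(a) *The assignment $\varphi\mapsto\hat\varphi$ is an isomorphism of 2-categories*
$$\mathcal K(T^nX,Y)\cong\prod_{P_0,\dots,P_n}\bigl[\mathcal P(P_{n-1},P_n)\otimes\cdots\otimes\mathcal P(P_0,P_1),\ \mathcal L(XP_0,YP_n)\bigr].$$

(b) *In the variables $\psi\in\mathcal K(T^lY,Z)$, $\varphi\in\mathcal K(T^nX,Y)$, $\mathbf q$ and $\mathbf p$,*
$$\widehat{\psi\,T^l\varphi}\,(\mathbf q,\mathbf p)=\hat\psi(\mathbf q)\,\hat\varphi(\mathbf p).$$

(c) *Let $\mathbf s$ and $\mathbf p$ have lengths $j$ and $l$, and let $\varphi\in\mathcal K(T^{j+1+l}X,Y)$. Then, in variables,*
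$$\widehat{\varphi\,T^j\mu_{T^l}}\,(\mathbf s,r,q,\mathbf p)=\hat\varphi(\mathbf s,rq,\mathbf p),\qquad\widehat{\varphi\,T^j\eta_{T^l}}\,(\mathbf s,\mathbf p)=\hat\varphi(\mathbf s,1,\mathbf p).$$

*Proof.* For (a), apply (3) $n$ times, using that $[W,-]$ preserves products and that $[W,[V,Z]]\cong[W\otimes V,Z]$.

Iterating the first identity of Lemma 2 gives $(T^l\varphi)\,\kappa(\mathbf q)=\kappa(\mathbf q)\,\varphi$. Therefore
$$\psi\,(T^l\varphi)\,\kappa(\mathbf q)\,\kappa(\mathbf p)=\psi\,\kappa(\mathbf q)\,\varphi\,\kappa(\mathbf p),$$
which is (b).

For (c), move $\mu$ or $\eta$ past $\kappa(\mathbf s)$ in the same way, and apply the second or third identity of Lemma 2. ∎

## 5 Identification of the Gray-category $\mathrm{Ps}\text{-}T\text{-}\mathrm{Alg}$

### 5.1 Translation rules

Define 2-functors
$$R\colon\mathcal K(T^nX,Y)\to\mathcal B_n(X,Y),\qquad R\varphi=\hat\varphi\,C .$$
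By Proposition 2(a) and Lemma 1, **$R$ is an isomorphism on each hom-category.** For $n=0$ it is the identity. For $n=1$ we have $C=1$, so $R$ is a bijection from 1-cells $TX\to Y$ to families of 2-functors.

**Proposition 3.** *Let $\psi$ and $\varphi$ be cells of $\mathcal K$ in the hom 2-categories $\mathcal K(T^lY,Z)$ and $\mathcal K(T^nX,Y)$.*

(i) *If one of them is a 1-cell of $\mathcal K$, then $R(\psi\,T^l\varphi)=\boxtimes(R\psi\times R\varphi)$. This is the cell named $(R\psi)_{\mathbf q}(R\varphi)_{\mathbf p}$ in 3.1.*

(ii) *If both are 2-cells of $\mathcal K$, then $R(\Sigma_{\psi,T^l\varphi})$ has components $\Sigma_{(R\psi)_{\mathbf q},(R\varphi)_{\mathbf p}}$.*

(iii) *If $n=j+1+l$, then $R(\varphi\,T^j\mu_{T^l})$ and $R(\varphi\,T^j\eta_{T^l})$ are the cells named $(R\varphi)_{\mathbf s,rq,\mathbf p}$ and $(R\varphi)_{\mathbf s,1,\mathbf p}$.*

*Proof.* Naturality of $C$ and its independence of the bracketing give
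$$(1\otimes M_{\mathcal P}\otimes1)\,C=C\,(1\times\boxtimes\times1),$$
and likewise for the units of $\mathcal P$. So (iii) follows from Proposition 2(c). When $\psi$ and $\varphi$ are both 1-cells, the same properties of $C$ and Proposition 2(b) give
$$R(\psi\,T^l\varphi)=M_{\mathcal L}(\hat\psi\otimes\hat\varphi)\,C=\boxtimes(\hat\psi C\times\hat\varphi C).$$

Next evaluate Proposition 2(b) at objects $\mathbf q,\mathbf p$. This shows that the two sides of (i) always have the same components. Evaluating it on the interchange cell of $\psi$ and $\varphi$ gives (ii).

A modification is determined by its components, so it remains to compare naturality cells in (i) when one of $\psi,\varphi$ is a 2-cell of $\mathcal K$. It suffices to do so at 1-cells $u$ of the cartesian product that are identities in all variables but one, since these generate under composition.

Suppose $\psi$ is the 2-cell, and evaluate Proposition 2(b) on $\Sigma_{\psi,u}$. If $u$ belongs to a variable in $\mathbf q$, the result is the naturality cell $(R\psi)_u$ whiskered with $(R\varphi)_{\mathbf p}$. If $u$ belongs to a variable in $\mathbf p$, the result is $\Sigma_{(R\psi)_{\mathbf q},(R\varphi)(u)}$. These are the naturality cells of $\boxtimes(R\psi\times R\varphi)$, because the constraint of $\boxtimes$ is $\Sigma$.

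If $\varphi$ is the 2-cell, evaluate on $\Sigma_{\varphi,u}$ instead. In the same two cases, both sides of (i) have naturality cell $\Sigma^{-1}_{(R\psi)(u),(R\varphi)_{\mathbf p}}$, respectively $(R\varphi)_u$ whiskered with $(R\psi)_{\mathbf q}$. ∎

### 5.2 The correspondence with locally strict trihomomorphisms

**Theorem 1** (Buhné [3, Th. 7]). *Let $\mathcal P$ be a small and $\mathcal L$ a cocomplete Gray-category, and let $T=[H,1]\mathrm{Lan}_H$. Then $R$ induces an isomorphism of Gray-categories*
$$\mathrm{Ps}\text{-}T\text{-}\mathrm{Alg}\cong\mathrm{Tricat}_{\mathrm{ls}}(\mathcal P,\mathcal L).$$

*Proof.* Put $AP=XP$, and apply $R$ to each datum:
$$(x,m,i,\pi,\lambda,\rho)\mapsto(A,\chi,\iota,\omega,\gamma,\delta^{-1}),\qquad(f,F,h,k)\mapsto(f,F,M,\Pi),$$
$$(\alpha,a)\mapsto(\alpha,a),\qquad\Gamma\mapsto\Gamma .$$

Every monad formula in 3.1 is built from these data by the operations $\ast$, $\diamond$, identities and inverses, which $R$ preserves, and by the operations covered in Proposition 3. So $R$ acts on a formula one factor at a time:

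- it replaces $\psi\,T^l\varphi$ by the juxtaposition of $R\psi$ and $R\varphi$, and $\Sigma_{\psi,T^l\varphi}$ by their interchange cell;
- it replaces a factor $T^j\mu_{T^l}$ by composition of the two subscripts following the first $j$;
- it replaces a factor $T^j\eta_{T^l}$ by insertion of $1$ after the first $j$ subscripts.

For example, the four factors on the left of (F1) are transformed as
$$f\pi\mapsto f\omega_{r,q,p},\quad k\mu_T\mapsto\Pi_{rq,p},\quad kT^2x\mapsto\Pi_{r,q}A_p,\quad\Sigma_{m,T^2F}\mapsto\Sigma_{\chi_{r,q},F_p}.$$
Throughout Definitions 1–3, each tricategorical formula is the result of applying these rules to the monad formula displayed with it.

*Data.* The data $x,f,\alpha,\Gamma$ lie in degree $n\le1$ and correspond bijectively to their counterparts. In every other row of Definition 1, $R$ takes the source and target on the left to those on the right. By Proposition 3(i) and (iii), these are equalities of pseudofunctors or of pseudonatural transformations, and not only of their components. Since $R$ is a 2-functor and an isomorphism on hom-categories, it is bijective on 1-cells, on adjoint equivalences and on invertible 2-cells with prescribed source and target. Going down the table, we obtain a bijection between the two kinds of data in each dimension.

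*Axioms.* The 2-functor $R$ is locally faithful, and modifications are equal when their components are. Hence the first equation of each pair in Definition 2 holds if and only if the second does. The only difference between the two lists is that (A2) and (A3) are not imposed on trihomomorphisms, and by Proposition 1 they hold automatically. So $R$ is bijective on cells of every dimension, and it respects sources and targets.

*Composition.* On underlying cells $R$ is the identity, and $\mathcal K$ has the componentwise structure. On the remaining data, $R$ takes the left column of Definition 3 to the right column. This includes the adjoint inverse, unit and counit of $GTf\ast gF$, by Proposition 3(i). Thus $R$ preserves identities, composition in the hom 2-categories, whiskering and interchange cells. It is therefore an isomorphism of Gray-categories. ∎

### 5.3 Coherence

Gurski's coherence theorem [6, Cor. 15.14] states the following. If a Gray-category $\mathcal K$ has codescent objects of codescent diagrams, and a Gray-monad $T$ on $\mathcal K$ preserves them, then the inclusion $\mathcal K^T\to\mathrm{Ps}\text{-}T\text{-}\mathrm{Alg}$ of the strict algebras has a left adjoint whose unit components are internal biequivalences. Codescent objects are particular small indexed colimits.

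**Corollary 1** (Buhné [3, Th. 8]). *For $\mathcal P$ small and $\mathcal L$ cocomplete, the inclusion $[\mathcal P,\mathcal L]\to\mathrm{Tricat}_{\mathrm{ls}}(\mathcal P,\mathcal L)$ has a left adjoint, and the components of the unit are internal biequivalences.*

*Proof.* By Proposition 2, the strict algebra axioms $xTx=x\mu$ and $x\eta=1$ say that $\hat x(q)\hat x(p)=\hat x(qp)$ and $\hat x(1)=1$. That is, they say that $\hat x$ is a Gray-functor.

The hom object $\mathcal K^T(X,Y)$ is the equalizer of $\varphi\mapsto\varphi x$ and $\varphi\mapsto yT\varphi$. By Proposition 2, it is therefore defined by the equation $\varphi\,\hat x(p)=\hat y(p)\,\varphi$, which is (2). Composition is componentwise on both sides, so $\mathcal K^T\cong[\mathcal P,\mathcal L]$. Both inclusions equip strict cells with identity constraints, so they correspond under Theorem 1.

Small colimits in $\mathcal K$ and $[\mathcal P,\mathcal L]$ exist and are computed pointwise, so $U$ preserves them. So does the left adjoint $E$, and hence so does $T=UE$. Gurski's theorem now applies. ∎
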